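\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Fib}{\mathbf{Fib}}
\newcommand{\JCC}{\mathbf{JCC}}
\newcommand{\JCCT}{\mathbf{JCC_T}}
\newcommand{\LECC}{\mathbf{LECC}}
\newcommand{\Free}[1]{\mathbf{F^{#1}}}
\newcommand{\Forg}[1]{\mathbf{U_{#1}}}
\newcommand{\cst}[1]{\langle #1\rangle}

\title[Free comprehension categories by products and pushouts]
{Free comprehension categories\\ by products and pushouts}
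\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dagnino, Emmenegger and Giusto have constructed left adjoints to the forgetful
2-functors that lead from Lawvere-Ehrhard comprehension categories, through
Jacobs comprehension categories, to fibrations. We give a short, self-contained
proof of their result. First, we express the Lawvere-Ehrhard condition as the
bijectivity of one canonical map. Next, we derive the universal property of the
free comprehension category from that of a product in a slice. Finally, we show
that each hom-set of the free Lawvere-Ehrhard comprehension category is a single
pushout of sets.
\end{abstract}

\maketitle

\section{Introduction}

A model of dependent types must interpret substitution and context extension.
A Grothendieck fibration takes care of substitution, and there are two classical
ways of adding context extension to it. Jacobs~\cite{Jac93} supplies it as
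structure: each type $A$ over a context $X$ comes with a projection $CA\to X$,
stable under substitution. Ehrhard~\cite{Ehr88}, following
Lawvere~\cite{Law70}, obtains it from a universal property: $C$ is right adjoint
to the functor that picks a unit type in each context.

Dagnino, Emmenegger and Giusto~\cite{DEG26} relate these notions through the
forgetful 2-functors
\[
\LECC\xrightarrow{\ \Forg{LE}\ }\JCCT\xrightarrow{\ \Forg{T}\ }\JCC
\xrightarrow{\ \Forg{J}\ }\Fib ,
\]
whose terms are Lawvere-Ehrhard comprehension categories, comprehension
categories with terminals, Jacobs comprehension categories, and fibrations.
Their main result consists of explicit 2-functors $\Free{J}$ and $\Free{T}$ that
are left biadjoint to $\Forg{J}$ and $\Forg{T}$, and an explicit strict left
2-adjoint $\Free{LE}$ to $\Forg{LE}$. It is accompanied by a characterization of
the Lawvere-Ehrhard comprehension categories as those in which terms correspond
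to morphisms out of the unit type.

We reprove these four statements, for the same 2-categories and the same free
objects, without using any result of~\cite{DEG26}. Two changes account for most
of the simplification.

The first concerns $\Free{J}$, whose contexts are lists of types. The original
proof builds a counit from iterated comprehensions, makes it pseudonatural, and
supplies modifications for the triangle identities. We only extend 1-cells and
2-cells along the unit. A list of types has to be sent to the product of their
comprehensions in a slice, so the equations to be checked can be tested on
projections. No two cleavages are ever compared.

The second concerns $\Free{LE}$. The original construction is a coequalizer of
categories, one of which is freely generated by a semicategory. Its arrows are
classes for a generated congruence, and the fibration property is proved by
induction on the generation of that congruence. We show that the arrows from $A$
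to $B$ are simply the elements of the pushout of sets
\[
\E(A,B)\longleftarrow \E(TpA,B)\longrightarrow \B(pA,CB),
\]
where $TpA$ is the unit type in the context of $A$. Over a fixed substitution, a
cartesian arrow acts bijectively on each of these three sets, hence on the
pushout, and this replaces the induction. The formula also shows that the free
Lawvere-Ehrhard comprehension category over a fibration is full.

\subsubsection*{Outline}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:comp} presents the
comprehension structures and proves the characterization
(Theorem~\ref{thm:char}). Section~\ref{sec:J} treats $\Free{J}$
(Theorem~\ref{thm:J}). Section~\ref{sec:LE} treats $\Free{T}$ and $\Free{LE}$
(Theorems~\ref{thm:T} and~\ref{thm:LE}). Section~\ref{sec:concl} collects the
results and discusses earlier work.

\section{Preliminaries on fibrations and adjunctions}\label{sec:prelim}

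Categories are locally small and, as in~\cite{DEG26}, we use the axiom of
choice. Given a functor $p\colon\E\to\B$ and an arrow $u\colon pD\to pA$, let
$\E_u(D,A)$ be the set of arrows $D\to A$ over $u$. Arrows over identities are
\emph{vertical}. An arrow $f\colon A\to B$ is \emph{cartesian} if all the maps
\[
f\circ-\colon\E_u(D,A)\to\E_{pf\circ u}(D,B)
\]
are bijective, and $p$ is a \emph{fibration} if every arrow $X\to pB$ has a
cartesian lifting with codomain $B$. Cartesian arrows compose, and $f$ is
cartesian whenever $g$ and $g\circ f$ are. Cartesian liftings are unique up to
vertical isomorphism. Therefore, to show that cartesian arrows are preserved, or
are sent to pullbacks, it suffices to test one choice of liftings.

In the 2-category $\Fib$, a 1-cell $F\colon p\to q$ is a pair of functors,
between the total categories and between the bases, that commutes with $p$ and
$q$ and preserves cartesian arrows. A 2-cell $\phi$ is a pair of natural
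transformations with $q\phi_A=\phi_{pA}$. We use one letter for both members of
such a pair.

An object $U$ of $\E$ is a \emph{fibred terminal object}, or briefly a
\emph{terminal}, if $p\colon\E(A,U)\to\B(pA,pU)$ is bijective for all $A$. An
arrow between terminals is cartesian, and it is invertible if it is vertical.
When there is a terminal over every $X$, we choose one and call it $TX$. This
gives a functor $T\colon\B\to\E$ with $pT=\mathrm{Id}$, and we write
$!_A\colon A\to TpA$ for the vertical arrow.

We establish adjunctions through hom-categories. Let
$\mathbf U\colon\mathbf K\to\mathbf H$ be a 2-functor. A 1-cell
$\eta_p\colon p\to\mathbf{UF}p$ induces \emph{restriction} functors
\begin{equation}\label{eq:res}
\mathbf K(\mathbf Fp,q)\to\mathbf H(p,\mathbf Uq),\qquad
G\mapsto\mathbf UG\circ\eta_p .
\end{equation}
If $\mathbf F$ is a 2-functor and $\eta$ is 2-natural, these functors are
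2-natural in $p$ and $q$. If they are also equivalences, they form a
pseudonatural equivalence, which is what it means for $\mathbf F$ to be
\emph{left biadjoint} to $\mathbf U$; see~\cite{Str80,Fio06} for this definition
and for its equivalent form with a counit. If only the objects $\mathbf Fp$ and
the 1-cells $\eta_p$ are given, but the functors~\eqref{eq:res} are
isomorphisms, then $\mathbf F$ extends uniquely to a left 2-adjoint of
$\mathbf U$ with unit $\eta$ \cite[\S1.11]{Kel82}.

\section{Comprehension structures}\label{sec:comp}

We recall the 2-categories of~\cite{DEG26}, writing a functor into an arrow
category as a natural transformation.

\begin{defi}[\cite{Jac93}]
A \emph{(Jacobs) comprehension category} is a fibration $p\colon\E\to\B$ with a
functor $C\colon\E\to\B$ and a natural transformation $\chi\colon C\Rightarrow p$
whose naturality squares at cartesian arrows are pullbacks. It is \emph{full} if
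the corresponding functor from $\E$ to the arrow category of $\B$ is fully
faithful. It is a comprehension category \emph{with terminals} if there is a
terminal over each object of $\B$, and $\chi_U$ is invertible for every
terminal~$U$.
\end{defi}

For $u\colon Z\to pA$, put $\Tm_u(A)=\{t\colon Z\to CA\mid\chi_A\circ t=u\}$.
The naturality square at $f\colon A\to B$ is a pullback exactly when all the
maps
\[
Cf\circ-\colon\Tm_u(A)\to\Tm_{pf\circ u}(B)
\]
are bijective. By the Yoneda lemma, $\chi_A$ is invertible exactly when every
$\Tm_u(A)$ is a singleton.

A 1-cell of $\JCC$ is a 1-cell $F$ of $\Fib$ with a natural isomorphism
$\alpha\colon FC\Rightarrow CF$ such that $\chi_{FA}\circ\alpha_A=F\chi_A$. It
is \emph{strict} if $\alpha$ is an identity. Composition is by pasting. A 2-cell
$(F,\alpha)\Rightarrow(G,\beta)$ is a 2-cell $\phi$ of $\Fib$ such that
\begin{equation}\label{eq:2cell}
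C\phi_A\circ\alpha_A=\beta_A\circ\phi_{CA}.
\end{equation}
The 2-category $\JCCT$ has the comprehension categories with terminals, the
1-cells of $\JCC$ that preserve terminals, and all 2-cells of $\JCC$ between
those.

\begin{defi}[\cite{Ehr88}]
A \emph{Lawvere-Ehrhard comprehension category} (LECC) is a fibration with a
fibred terminal object functor $T$ and a right adjoint $C$ of $T$. We write
$\epsilon$ for the counit.
\end{defi}

A 1-cell of $\LECC$ is a 1-cell $F$ of $\Fib$ that preserves terminals and for
which the transposes $FCA\to CFA$ of the arrows
$TFCA\cong FTCA\xrightarrow{F\epsilon_A}FA$ are invertible. The 2-cells are
those of $\Fib$.

\subsection{Comparing the two structures}

In a comprehension category with terminals, an arrow $h\colon U\to B$ out of a
terminal determines the arrow
\[
\kappa(h)=Ch\circ\chi_U^{-1}\colon pU\to CB .
\]

\begin{lem}\label{lem:K}
Let $U$ be a terminal and $h\colon U\to B$. Then:
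\begin{enumerate}
\item[(K1)] $\chi_B\circ\kappa(h)=ph$;
\item[(K2)] $C(h\circ k)=\kappa(h)\circ pk\circ\chi_A$ for every $k\colon A\to U$;
\item[(K3)] $\kappa(g\circ h\circ k)=Cg\circ\kappa(h)\circ pk$ for every
$g\colon B\to D$ and every $k\colon U'\to U$ with $U'$ a terminal;
\item[(K4)] $\kappa(Fh)=\alpha_B\circ F\kappa(h)$ for every 1-cell $(F,\alpha)$
of $\JCCT$.
\end{enumerate}
\end{lem}

\begin{proof}
Naturality of $\chi$ at $h$ gives (K1). Naturality at $k$ gives (K2), and hence
(K3). For (K4), we have
$\alpha_B\circ FCh\circ F\chi_U^{-1}=CFh\circ\alpha_U\circ F\chi_U^{-1}
=CFh\circ\chi_{FU}^{-1}$.
\end{proof}

The first half of the next lemma is essentially due to Jacobs~\cite{Jac93}.

\begin{lem}\label{lem:LE}
Setting $\chi=p\epsilon$ makes a LECC into a comprehension category with
terminals, in which transposition $\E(TX,B)\to\B(X,CB)$ is $\kappa$. Conversely,
a comprehension category with terminals arises in this way if all the maps
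$\kappa\colon\E(TX,B)\to\B(X,CB)$ are bijective.
\end{lem}

\begin{proof}
The transpose $\epsilon_B\circ Tt$ of $t\colon X\to CB$ lies over
$\chi_B\circ t$. So transposition restricts to bijections
$\Tm_u(B)\cong\E_u(TX,B)$, compatible with the action of arrows on $B$. It
follows that the squares at cartesian arrows are pullbacks, and that $\chi_B$ is
invertible when $B$ is a terminal. The unit at $X$ is the transpose of
$\id_{TX}$, so it is a section of $\chi_{TX}$ and equals $\chi_{TX}^{-1}$. Thus
the transpose of $h$ is $\kappa(h)$.

Conversely, $\kappa$ is natural by (K3), so if it is bijective it is an
adjunction $T\dashv C$. The counit satisfies $\kappa(\epsilon_B)=\id$, and (K1)
gives $p\epsilon_B=\chi_B$.
\end{proof}

We say that a comprehension category \emph{is Lawvere-Ehrhard} if it arises from
a LECC as in the lemma.

\begin{prop}\label{prop:ff}
Sending a 1-cell $F$ of $\LECC$ to $(F,\alpha^F)$, where
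$\alpha^F_A=\kappa(F\epsilon_A)$, defines a 2-functor
$\Forg{LE}\colon\LECC\to\JCCT$ that is an isomorphism on each hom-category.
\end{prop}

\begin{proof}
Let $F$ be a 1-cell of $\Fib$ between LECCs that preserves terminals. By (K3),
$\alpha^F_A$ is the transpose that occurs in the definition of $\LECC$, and it
is natural in $A$. By (K1), $\chi_{FA}\circ\alpha^F_A=F\chi_A$. Moreover, if
$(F,\alpha)$ is any 1-cell of $\JCCT$, then (K4) for $h=\epsilon_A$ gives
$\alpha=\alpha^F$. So the assignment is bijective on 1-cells, and this
uniqueness of $\alpha$ forces it to preserve composites and identities. Finally,
every 2-cell $\phi\colon F\Rightarrow G$ of $\Fib$ satisfies~\eqref{eq:2cell},
since by (K3)
\[
C\phi_A\circ\kappa(F\epsilon_A)=\kappa(\phi_A\circ F\epsilon_A)
=\kappa(G\epsilon_A\circ\phi_{TCA})=\kappa(G\epsilon_A)\circ\phi_{CA}.\qedhere
\]
\end{proof}

Now let $p$ be a comprehension category whose fibration has fibred terminal
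objects, with no assumption on $\chi_{TX}$. The category $\dot\E$ of
\emph{terms} has objects $(A,t)$ with $t\in\Tm_{\id}(A)$. Its arrows
$(A,t)\to(B,t')$ are the $f\colon A\to B$ with $Cf\circ t=t'\circ pf$. The
category $\tilde\E$ of \emph{global type morphisms} has objects $(A,h)$ with
$h\colon TpA\to A$ vertical. Its arrows $(A,h)\to(B,h')$ are the
$f\colon A\to B$ with $f\circ h=h'\circ Tpf$. An isomorphism between these
categories over $\E$ lies over $\B$ and so preserves cartesian arrows. It is
therefore the same thing as an isomorphism in $\Fib(\B)/p$, which is the
formulation used in~\cite{DEG26}.

\begin{thm}\label{thm:char}
A comprehension category whose fibration has fibred terminal objects is
Lawvere-Ehrhard if and only if $\tilde\E$ and $\dot\E$ are isomorphic over $\E$.
\end{thm}

\begin{proof}
If it is Lawvere-Ehrhard, then $(A,h)\mapsto(A,\kappa(h))$ is such an
isomorphism, by (K1), (K3) and the bijectivity of $\kappa$.

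Conversely, an isomorphism gives bijections
$\Phi\colon\E_{\id}(TpA,A)\to\Tm_{\id}(A)$. In particular $\Tm_{\id}(TZ)$ is a
singleton. For $u\colon Z\to X$ the arrow $Tu$ is cartesian, so $\Tm_u(TX)$ is a
singleton too. Hence $\chi_{TX}$ is invertible and $\kappa$ is defined. A
vertical $h\colon TX\to A$ is an arrow $(TX,\id)\to(A,h)$ of $\tilde\E$, and
therefore an arrow $(TX,\chi_{TX}^{-1})\to(A,\Phi h)$ of $\dot\E$. This says
that $\Phi h=\kappa(h)$. So $\kappa\colon\E_u(TX,B)\to\Tm_u(B)$ is bijective
when $u$ is an identity. For general $u$, take a cartesian $f\colon A\to B$ over
$u$. The bijections $f\circ-$ and $Cf\circ-$ commute with $\kappa$, which
reduces the claim to the previous case. Now apply Lemma~\ref{lem:LE}.
\end{proof}

\section{Freely adding comprehension to a fibration}\label{sec:J}

Fix a fibration $p\colon\E\to\B$. We recall the comprehension category
$p^J\colon\E^J\to\B^J$ of~\cite{DEG26}, and then prove that 1-cells and 2-cells
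extend to it.

An object of $\B^J$ is a list $\Gamma=(X;A_1,\dots,A_n)$, where $n\geq0$ and
each $A_i$ lies over $X$; we put $|\Gamma|=X$. Let $\Delta=(Y;B_1,\dots,B_m)$ be
another list. An arrow $w\colon\Delta\to\Gamma$ consists of an arrow
$|w|\colon Y\to X$ and, for each $1\le i\leq n$, a \emph{component} $w_i=(j,f)$
with $1\le j\leq m$ and $f\colon B_j\to A_i$ over $|w|$. If $w_i=(j,f)$ and
$v_j=(k,g)$, then $(w\circ v)_i=(k,f\circ g)$. The fibration $p^J$ is the
pullback of $p$ along $|{-}|\colon\B^J\to\B$. So its objects are pairs
$(\Gamma,A)$ with $A$ over $|\Gamma|$, and its arrows are pairs $(w,f)$ with $f$
over $|w|$. The pairs in which $f$ is cartesian provide cartesian liftings.

Let $C(\Gamma,A)$ be the list $\Gamma.A$ obtained by appending $A$. For
$(w,f)\colon(\Delta,B)\to(\Gamma,A)$, let $C(w,f)$ lie over $|w|$ and have the
components of $w$ followed by $(m+1,f)$. Let $\chi\colon\Gamma.A\to\Gamma$ lie
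over $\id_X$ and have components $(i,\id)$. An element of $\Tm_w(\Gamma,A)$ is
determined by its last component, so
\begin{equation}\label{eq:tm}
\Tm_w(\Gamma,A)\cong\coprod_{j=1}^{m}\E_{|w|}(B_j,A).
\end{equation}
An arrow of $\E^J$ acts on these sets by composing with its second entry, and
does so bijectively if that entry is cartesian. Hence $p^J$ is a comprehension
category.

Define a 1-cell $\eta\colon p\to p^J$ of $\Fib$ by $\eta X=(X;)$ and
$\eta A=(\eta pA,A)$, with the evident action on arrows. A 1-cell $F$ of $\Fib$
induces a strict 1-cell $F^J$ of $\JCC$, by applying $F$ to every entry. A
2-cell $\phi$ induces $\phi^J$, where $\phi^J_\Gamma$ lies over $\phi_X$ and has
components $(i,\phi_{A_i})$, and $\phi^J_{(\Gamma,A)}=(\phi^J_\Gamma,\phi_A)$.
Since everything is defined entrywise, this is a 2-functor
$\Free{J}\colon\Fib\to\JCC$ and $\eta$ is 2-natural.

We shall use the following \emph{projections}:
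\[
r_\Gamma\colon\Gamma\to\eta X,\qquad
r_{\Gamma,i}\colon\Gamma\to(X;A_i)=C\eta A_i,\qquad
c_{\Gamma,A}=(r_\Gamma,\id_A)\colon(\Gamma,A)\to\eta A .
\]
Here $|r_\Gamma|=|r_{\Gamma,i}|=\id_X$, and the only component of $r_{\Gamma,i}$
is $(i,\id)$. The arrow $c_{\Gamma,A}$ is cartesian. By inspection,
\begin{gather}
r_{\Gamma.A}=r_\Gamma\circ\chi,\qquad
r_{\Gamma.A,i}=r_{\Gamma,i}\circ\chi\ \ (i\le n),\qquad
r_{\Gamma.A,n+1}=Cc_{\Gamma,A},\label{eq:r1}\\
r_\Gamma\circ w=\eta|w|\circ r_\Delta,\qquad
r_{\Gamma,i}\circ w=C\eta f\circ r_{\Delta,j},\qquad
c_{\Gamma,A}\circ(w,f)=\eta f\circ c_{\Delta,B},\label{eq:r2}
\end{gather}
where $w_i=(j,f)$ in the middle equation of~\eqref{eq:r2}. To extend a 1-cell,
we read these equations as definitions.

\begin{lem}\label{lem:J1}
Let $q$ be a comprehension category. Every 1-cell $F\colon p\to q$ of $\Fib$
equals $G\eta$ for some strict 1-cell $G\colon p^J\to q$ of $\JCC$.
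\end{lem}

\begin{proof}
By recursion on the length of $\Gamma$, we define an object $G\Gamma$ with
arrows $\rho_\Gamma\colon G\Gamma\to FX$ and
$\rho_{\Gamma,i}\colon G\Gamma\to CFA_i$, and cartesian arrows
$\gamma_{\Gamma,A}\colon G(\Gamma,A)\to FA$ over $\rho_\Gamma$. For the empty
list, $\rho$ and $\gamma$ are identities. Otherwise $\gamma$ is any cartesian
lifting. For the recursive step, put $G(\Gamma.A)=CG(\Gamma,A)$ and
\begin{equation}\label{eq:rho1}
\rho_{\Gamma.A}=\rho_\Gamma\circ\chi,\qquad
\rho_{\Gamma.A,i}=\rho_{\Gamma,i}\circ\chi\ \ (i\le n),\qquad
\rho_{\Gamma.A,n+1}=C\gamma_{\Gamma,A}.
\end{equation}
The square
\[
\begin{tikzcd}
G(\Gamma.A)\ar[r,"C\gamma"]\ar[d,"\chi"']&CFA\ar[d,"\chi_{FA}"]\\
G\Gamma\ar[r,"\rho_\Gamma"']&FX
\end{tikzcd}
\]
is a pullback. So, by induction, $\rho_\Gamma$ is the product of
$\chi_{FA_1},\dots,\chi_{FA_n}$ in the slice over $FX$, with projections
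$\rho_{\Gamma,i}$. We may therefore define $Gw$, and then $G(w,f)$ over $Gw$, as
the unique arrows such that
\begin{equation}\label{eq:rho2}
\rho_\Gamma\circ Gw=F|w|\circ\rho_\Delta,\qquad
\rho_{\Gamma,i}\circ Gw=CFf\circ\rho_{\Delta,j},\qquad
\gamma\circ G(w,f)=Ff\circ\gamma,
\end{equation}
with $w_i=(j,f)$ in the middle equation. The first two equations are compatible
because
$\chi\circ CFf\circ\rho_{\Delta,j}=F|w|\circ\chi\circ\rho_{\Delta,j}
=F|w|\circ\rho_\Delta$, and the first allows us to solve the third.

Uniqueness shows that $G$ is functorial and that $G\eta=F$. If $f$ is cartesian,
the third equation shows that $G(w,f)$ is cartesian. The first two equations
of~\eqref{eq:rho1} say that $\chi_{G(\Gamma,A)}$ satisfies the defining
equations of $G\chi_{(\Gamma,A)}$, so $G\chi=\chi G$. Finally, for $e=(w,f)$ the
arrows $GCe$ and $CGe$ are equal, because they agree on the legs of the pullback
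above: each has composite $Gw\circ\chi$ with $\chi$, and composite
$CFf\circ C\gamma$ with $C\gamma$.
\end{proof}

\begin{lem}\label{lem:J2}
Let $(G,\alpha),(H,\beta)\colon p^J\to q$ be 1-cells of $\JCC$. Every 2-cell
$\phi\colon G\eta\Rightarrow H\eta$ of $\Fib$ equals $\psi\eta$ for a unique
2-cell $\psi\colon(G,\alpha)\Rightarrow(H,\beta)$ of $\JCC$.
\end{lem}

\begin{proof}
For $P=(\Gamma,A)$ and $c=c_{\Gamma,A}$, any such $\psi$ has $\psi_P$ over
$\psi_\Gamma$ and satisfies
\begin{equation}\label{eq:psi}
\psi_{\eta X}=\phi_X,\qquad Hc\circ\psi_P=\phi_A\circ Gc,\qquad
\beta_P\circ\psi_{\Gamma.A}=C\psi_P\circ\alpha_P .
\end{equation}
As $Hc$ is cartesian and $\beta$ is invertible, this proves uniqueness, by
induction on the length of $\Gamma$.

For existence, take~\eqref{eq:psi} as a recursive definition, and call an arrow
\emph{good} if the naturality square of $\psi$ at it commutes. Good arrows
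compose. Composing the third equation with $\chi$ gives
$H\chi_P\circ\psi_{\Gamma.A}=\psi_\Gamma\circ G\chi_P$, so $\chi_P$ is good.
Thus $r_\Gamma$, a composite of such arrows, is good as soon as $\psi_\Gamma$ is
defined. This is exactly what is needed to solve the second equation for
$\psi_P$ over $\psi_\Gamma$, so the recursion goes through. We have
$\psi\eta=\phi$, and the third equation is~\eqref{eq:2cell}.

It remains to show that all arrows are good. Those in the image of $\eta$ are
good, and so is each $c$. If $e\colon P\to Q$ is good then so is $Ce$, because
the third equation identifies the square at $Ce$, via $\alpha$ and $\beta$, with
the image under $C$ of the square at $e$. By~\eqref{eq:r1} all the projections
are good, and then so are the composites in~\eqref{eq:r2}.

Now if $a$ and $a\circ b$ are good, the two sides of the square at $b$ become
equal after composing with $Ha$. The arrows $H\chi_P$ and $HCc$ are jointly
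monic, since $\beta$ identifies them with the legs of the pullback square at
$Hc$. By~\eqref{eq:r1} and induction, $Hr_\Gamma$ and the $Hr_{\Gamma,i}$ are
jointly monic. Hence every $w$ is good. The two sides of the square at $(w,f)$
then lie over the same arrow, and they become equal after composing with the
cartesian arrow $Hc$. So $(w,f)$ is good as well.
\end{proof}

\begin{thm}\label{thm:J}
The 2-functor $\Free{J}\colon\Fib\to\JCC$ is left biadjoint to $\Forg{J}$.
\end{thm}

\begin{proof}
Restriction along $\eta$ is surjective on objects by Lemma~\ref{lem:J1}, and
fully faithful by Lemma~\ref{lem:J2}.
\end{proof}

\section{From Jacobs to Lawvere-Ehrhard comprehension}\label{sec:LE}

Following~\cite{DEG26}, we first add terminals and then make $\kappa$ bijective.

\subsection{Freely adding terminals}

Let $p\colon\E\to\B$ be a comprehension category. The category $\E^T$ consists
of $\E$, as a full subcategory, and of a new object $\top_X$ over each $X$. For
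any object $Q$, old or new, the arrows $Q\to\top_X$ are the arrows $pQ\to X$ of
$\B$, and composites ending in $\top_X$ are computed in $\B$. There are no
arrows from new objects to old ones. Put $C\top_X=X$, $\chi_{\top_X}=\id_X$, and
$Cu=u\circ\chi_Q$ for $u\colon Q\to\top_X$.

Cartesian arrows of $\E$ remain cartesian, because no arrow into an old object
has been added. Each $\top_X$ is a terminal. The arrows between these objects
are therefore cartesian, and their squares are pullbacks, having two opposite
identity sides. So we have a comprehension category with terminals
$p^T\colon\E^T\to\B$, and the inclusion is a strict 1-cell
$\eta\colon p\to p^T$.

\begin{thm}\label{thm:T}
The assignment $p\mapsto p^T$ extends to a 2-functor
$\Free{T}\colon\JCC\to\JCCT$ that is left biadjoint to $\Forg{T}$.
\end{thm}

\begin{proof}
Let $q$ be in $\JCCT$ and let $(F,\alpha)\colon p\to q$ be in $\JCC$. Extend $F$
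to $G$ by choosing a terminal $G\top_X$ over $FX$, and sending
$u\colon Q\to\top_X$ to the unique arrow over $Fu$. This is a functor that
preserves terminals and cartesian arrows. Put
$\alpha_{\top_X}=\chi_{G\top_X}^{-1}$. Naturality of $\alpha$ at $u$ holds
because both sides have composite $Fu\circ F\chi_Q$ with $\chi_{G\top_X}$. So
restriction along $\eta$ is surjective on objects.

Let $G,H\colon p^T\to q$ be in $\JCCT$ and let
$\phi\colon G\eta\Rightarrow H\eta$ be in $\JCC$. An extension of $\phi$ must
have, at $\top_X$, the unique arrow $G\top_X\to H\top_X$ over $\phi_X$. This
choice is natural, since arrows into a terminal are determined by their images
in the base. It satisfies~\eqref{eq:2cell}, since both sides have composite
$\phi_X$ with $\chi_{H\top_X}$. So restriction is fully faithful.

Finally, for $F\colon p\to p'$ let $\Free{T}F$ be the above extension of
$\eta F$ with $\top_X\mapsto\top_{FX}$, and extend 2-cells in the only possible
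way. These choices respect composites and identities, and they make $\eta$
2-natural.
\end{proof}

\subsection{Freely adding the Lawvere-Ehrhard property}

We first record which arrows a LECC is bound to have. Given objects $A,B$ of a
LECC and an arrow $t\colon pA\to CB$, there is a unique $h\colon TpA\to B$ with
$\kappa(h)=t$. Define
\[
\cst{t}=h\circ{!_A}\colon A\to B .
\]

\begin{lem}\label{lem:L}
The following hold in a LECC:
\begin{enumerate}
\item[(L1)] $h\circ k=\cst{\kappa(h)\circ pk}$ for $k\colon A\to U$ and
$h\colon U\to B$, with $U$ a terminal;
\item[(L2)] $p\cst t=\chi_B\circ t$ and $C\cst t=t\circ\chi_A$;
\item[(L3)] $g\circ\cst t\circ f=\cst{Cg\circ t\circ pf}$;
\item[(L4)] $F\cst t=\cst{\alpha_B\circ Ft}$ for every 1-cell $(F,\alpha)$ of
$\JCCT$ between LECCs.
\end{enumerate}
\end{lem}

\begin{proof}
For (L1), write $k=k'\circ{!_A}$ with $k'\colon TpA\to U$ over $pk$; then
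$\kappa(h\circ k')=\kappa(h)\circ pk$ by (K3). For the rest, write
$\cst t=h\circ{!_A}$ with $\kappa(h)=t$. Then (L2) follows from (K1) and (K2),
(L3) from (L1) and (K3), and (L4) from (L1) and (K4).
\end{proof}

Now let $p\colon\E\to\B$ be any comprehension category with terminals. We adjoin
a formal arrow $[t]\colon A\to B$ for each $t\colon pA\to CB$, and impose (L1).
That is, for objects $A,B$ of $\E$ we form the pushout of sets
\begin{equation}\label{eq:po}
\begin{tikzcd}
\E(TpA,B)\ar[r,"\kappa"]\ar[d,"-\circ{!_A}"']&\B(pA,CB)\ar[d,"{[-]}"]\\
\E(A,B)\ar[r,"\iota"']&\Lc(A,B).
\end{tikzcd}
\end{equation}
The factorization used to prove (L1) shows that
\begin{equation}\label{eq:rel}
\iota(h\circ k)=[\kappa(h)\circ pk]
\qquad\text{for $k\colon A\to U$ and $h\colon U\to B$, with $U$ a terminal.}
\end{equation}
A pushout of a bijection is a bijection, which gives two useful special cases.
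\begin{enumerate}
\item[(a)] If $A$ is a terminal, then $!_A$ is invertible, so $[-]$ is bijective.
\item[(b)] If $B$ is a terminal, then $\kappa$ is bijective by (K1), so $\iota$
is bijective.
\end{enumerate}
By (K1) and (K2), we can extend $p$ and $C$ to $\Lc(A,B)$ by
\[
p(\iota f)=pf,\qquad p[t]=\chi_B\circ t,\qquad
C(\iota f)=Cf,\qquad C[t]=t\circ\chi_A .
\]
The span in~\eqref{eq:po} is natural in $B$ by (K3). Hence $\Lc(A,-)$ is a
functor on $\E$, where $g\colon B\to D$ acts by $g\cdot\iota f=\iota(g\circ f)$
and $g\cdot[t]=[Cg\circ t]$. Note that $p(g\cdot x)=pg\circ px$ and
$C(g\cdot x)=Cg\circ Cx$.

\begin{prop}\label{prop:L}
The sets $\Lc(A,B)$ are the hom-sets of a category $\Lc$, with composition
\[
\iota g\circ x=g\cdot x,\qquad [s]\circ x=[s\circ px].
\]
With the maps $p$ and $C$ above and the original $\chi$, it is a Lawvere-Ehrhard
comprehension category $p^{LE}\colon\Lc\to\B$. The maps $\iota$ form a strict
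1-cell $\eta\colon p\to p^{LE}$ of $\JCCT$.
\end{prop}

\begin{proof}
\emph{Composition is well defined.} Let $x\in\Lc(A,B)$ and $h\colon TpB\to D$.
By (b), ${!_B}\cdot x=\iota k$ for some $k\colon A\to TpB$, and $pk=px$. So
\eqref{eq:rel} gives
\[
(h\circ{!_B})\cdot x=\iota(h\circ k)=[\kappa(h)\circ px].
\]
Thus the two clauses agree on $\E(TpB,D)$, and define a map on the pushout
$\Lc(B,D)$.

\emph{Category and functor laws.} The $\iota(\id_A)$ are identities, and both
clauses give $p(y\circ x)=py\circ px$. Consider a triple composite
$z\circ y\circ x$. If $z=[s]$, both bracketings equal $[s\circ py\circ px]$. If
$z=\iota g$ and $y=[s]$, both equal $[Cg\circ s\circ px]$. If $z$ and $y$ both
come from $\E$, they agree because $\Lc(A,-)$ is a functor. Next,
$\chi_B\circ Cx=px\circ\chi_A$ holds for both kinds of $x$. It follows that
$C([s]\circ x)=s\circ px\circ\chi_A=C[s]\circ Cx$. So $C$ is a functor and
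$\chi$ is natural.

\emph{Cartesian arrows.} The span in~\eqref{eq:po} is the disjoint union, over
$u\colon pA\to pB$, of the spans
\[
\E_u(A,B)\longleftarrow\E_u(TpA,B)\longrightarrow\Tm_u(B),
\]
so $\Lc_u(A,B)$ is the pushout of this span. A cartesian arrow $f\colon B\to D$
of $\E$ maps each of these three sets bijectively to the corresponding set for
$D$ and $pf\circ u$. It therefore induces a bijection
$\Lc_u(A,B)\to\Lc_{pf\circ u}(A,D)$, which means that $\iota f$ is cartesian.
Hence $p^{LE}$ is a fibration. It is a comprehension category, because $\iota f$
has the same naturality square as $f$.

\emph{The Lawvere-Ehrhard property.} By (b), each $TX$ is still a terminal, and
$\chi_{TX}$ is still invertible. By (a), $[-]\colon\B(X,CB)\to\Lc(TX,B)$ is
bijective, and $\kappa[t]=t\circ\chi_{TX}\circ\chi_{TX}^{-1}=t$. So $\kappa$ is
bijective in $p^{LE}$, and Lemma~\ref{lem:LE} applies. Along the way we have
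seen that $\iota$ is a functor that preserves cartesian arrows and terminals,
and commutes with $p$, $C$ and~$\chi$.
\end{proof}

\begin{rem}
In~\cite{DEG26}, one starts from a category with hom-sets
$\E(A,B)\sqcup\B(pA,CB)$, composed by the same rules, and divides by the
congruence generated by $h\circ{!_A}\sim\kappa(h)$. The first step of the proof
above shows that the equivalence relation generated by these pairs is already a
congruence. So $p^{LE}$ is the object constructed there.
\end{rem}

\begin{thm}\label{thm:LE}
The assignment $p\mapsto p^{LE}$ extends to a left 2-adjoint
$\Free{LE}\colon\JCCT\to\LECC$ of $\Forg{LE}$.
\end{thm}

\begin{proof}
Let $q$ be a LECC. By Proposition~\ref{prop:ff}, it suffices to show that
restriction $\JCCT(p^{LE},q)\to\JCCT(p,q)$ is an isomorphism.

Take $(F,\alpha)\colon p\to q$. Since $\eta$ is strict, and is the identity on
objects and on the base, an extension $G$ must agree with $F$ there and must
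have the same $\alpha$. In $p^{LE}$ we have $\cst t=[t]\circ\iota(!_A)=[t]$. So,
by (L4), the only candidate is
\[
G(\iota f)=Ff,\qquad G[t]=\cst{\alpha_B\circ Ft}.
\]
This is well defined on the pushout, because (L1) and (K4) give
$Fh\circ F{!_A}=\cst{\alpha_B\circ F\kappa(h)}$ for $h\colon TpA\to B$. By (L2)
we have $qGx=Fpx$. By (L3),
\begin{align*}
G([s]\circ x)&=\cst{\alpha_D\circ Fs\circ Fpx}=G[s]\circ Gx,\\
G(\iota g\circ[t])&=\cst{CFg\circ\alpha_B\circ Ft}=Fg\circ G[t],
\end{align*}
so $G$ is a functor. It preserves terminals and cartesian arrows, since in
$p^{LE}$ these can be chosen to come from $\E$. By (L2), $\alpha$ is natural at
$[t]$:
\[
CG[t]\circ\alpha_A=\alpha_B\circ Ft\circ\chi_{FA}\circ\alpha_A
=\alpha_B\circ F(t\circ\chi_A)=\alpha_B\circ FC[t].
\]
Hence $(G,\alpha)$ is the unique extension of $(F,\alpha)$.

An extension of a 2-cell $\phi\colon(F,\alpha)\Rightarrow(F',\alpha')$ must have
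the same components as $\phi$, so only naturality at $[t]$ has to be checked. By
(L3) and~\eqref{eq:2cell},
\[
\phi_B\circ\cst{\alpha_B\circ Ft}
=\cst{\alpha'_B\circ\phi_{CB}\circ Ft}
=\cst{\alpha'_B\circ F't\circ\phi_{pA}}
=\cst{\alpha'_B\circ F't}\circ\phi_A.\qedhere
\]
\end{proof}

Biadjunctions compose, so $\Free{LE}\Free{T}$ gives the free LECC over a
comprehension category, and $\Free{LE}\Free{T}\Free{J}$ gives the free LECC over
a fibration. Neither involves a quotient.

\begin{cor}\label{cor:closed}
The free LECC over a comprehension category $p\colon\E\to\B$ has the objects of
$\E^T$. For $A,B$ in $\E$ and any object $Q$, its hom-sets are
\begin{gather*}
\Lc(A,B)=\E(A,B)\sqcup\B(pA,CB),\\
\Lc(\top_X,B)=\B(X,CB),\qquad
\Lc(Q,\top_Y)=\B(pQ,Y).
\end{gather*}
The free LECC over a fibration is a full comprehension category.
\end{cor}

\begin{proof}
The first formula is~\eqref{eq:po}, because $\E^T(\top_{pA},B)$ is empty. The
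other two are (a) and (b).

Apply this to $p^J$. Since $\chi_{\top}$ is an identity, the last two formulas
say that arrows out of or into a new object correspond bijectively to
commutative squares. The squares from $\chi_{(\Delta,B)}$ to $\chi_{(\Gamma,A)}$
over $w$ form the set $\Tm_{w\circ\chi}(\Gamma,A)$. Splitting off the last
summand in~\eqref{eq:tm} identifies this set with
$\E_{|w|}(B,A)\sqcup\Tm_w(\Gamma,A)$, through $f\mapsto C(w,f)$ and
$t\mapsto t\circ\chi$. By the first formula, this is exactly the action of $C$
on the arrows of $\Lc$ over $w$.
\end{proof}

\section{Conclusions}\label{sec:concl}

Theorems~\ref{thm:J}, \ref{thm:T} and~\ref{thm:LE} give the chain
\[
\begin{tikzcd}[column sep=large]
\Fib\ar[r,shift left=2,"\Free{J}"]\ar[r,phantom,"\scriptstyle\perp"]&
\JCC\ar[l,shift left=2,"\Forg{J}"]\ar[r,shift left=2,"\Free{T}"]
\ar[r,phantom,"\scriptstyle\perp"]&
\JCCT\ar[l,shift left=2,"\Forg{T}"]\ar[r,shift left=2,"\Free{LE}"]
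\ar[r,phantom,"\scriptstyle\perp"]&
\LECC\ar[l,shift left=2,"\Forg{LE}"]
\end{tikzcd}
\]
of two biadjunctions and one strict 2-adjunction. By Proposition~\ref{prop:ff}
the last is a reflection, and Theorem~\ref{thm:char} identifies the objects onto
which it reflects.

\subsubsection*{Related work}
The four theorems are due to Dagnino, Emmenegger and Giusto~\cite{DEG26}.
Earlier free constructions for both kinds of comprehension, and a
characterization, appear in Giusto's thesis~\cite{Giu24}. We have taken
from~\cite{DEG26} the objects $p^J$ and $p^T$, the recursive interpretation of a
list as an iterated comprehension, the map $\kappa$, and the generators and
relations of $p^{LE}$. The category $\dot\E$ comes from Coraglia and
Emmenegger~\cite{CE24}. Proving an adjunction by means of universal arrows is a
standard method; see~\cite{Fio06} for the two-dimensional case. What this paper
adds is the verification by projections in Section~\ref{sec:J}, the pushout
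formula~\eqref{eq:po} with the arguments that rest on it, and
Corollary~\ref{cor:closed}.

Gambino and Tendas~\cite{GT26} reach free constructions by another route. They
show that the models of an isoregular theory form an accessible 2-category with
flexible limits, that free models exist, and that small comprehension categories
are an example. Their method is far more general than ours. It relies on the
theory of accessible 2-categories, and it proves that free objects exist without
identifying them, whereas the theorems above concern specific constructions.

\subsubsection*{Future work}
The questions raised in~\cite{DEG26} about monadicity and about type formers are
not addressed here. Corollary~\ref{cor:closed} may help with the second, since
it reduces statements about type morphisms in a free LECC to statements about
the type morphisms and terms of the comprehension category that generates it.

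\end{document}
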